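\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\bR}{\mathbb R}
\newcommand{\cV}{\mathcal V}
\newcommand{\cO}{\mathcal O}
\newcommand{\var}{\varepsilon}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\ddb}{i\partial\bar\partial}
\newcommand{\sH}{\mathsf H}
\newcommand{\sK}{\mathsf K}

\begin{document}
\title{On the uniqueness of Berndtsson's metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By integrating along the fibers, Berndtsson turns a positively curved metric on $O_{\bP E}(1)$ into
positively curved hermitian metrics on the bundles $S^mE\otimes\det E$, $m\ge1$. We prove that when $E$
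has rank two, every continuous, functorial, fiberwise construction of semipositively curved metrics on
$S^mE\otimes\det E$ is a constant multiple of his. In all ranks $\ge2$, a smaller power of $\det E$ allows
no construction at all, and with a larger power uniqueness fails. The same method characterizes the $L^2$
metric on the holomorphic differentials of Riemann surfaces of genus $\ge3$.
\end{abstract}
\maketitle

\section{Introduction}

The metric in the title is the main positive result to have come out of a conjecture of Griffiths.

Let $E$ be a holomorphic vector bundle over a compact complex manifold, and suppose $O_{\bP E}(1)$
carries a positively curved metric $k$; in other words, $E$ is ample. Griffiths asked whether $E$ must
then have a positively curved hermitian metric \cite{G69}. The answer is now known to be no
\cite{DX26,O26}, see also \cite{LW26}. It becomes yes after a twist: Berndtsson \cite{B09} and
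Mourougane--Takayama \cite{MT07} showed that $E\otimes\det E$ is positive. Berndtsson's metric on this
bundle, and more generally on $S^mE\otimes\det E$, is given by an $L^2$ integral. Its value on a fiber
depends only on the restriction of $k$ to the corresponding projective space, and in a way that involves
no choice of coordinates. In short, it is a functorial, fiberwise construction. Lempert proved that
without the twist no construction of this kind can always deliver semipositive curvature \cite{L26}.

This leads to the problem of finding all functorial fiberwise constructions that do preserve positivity.
One might expect many. They are defined on an infinite dimensional space of metrics, functoriality
involves only a finite dimensional group, and semipositivity is merely an inequality. Nothing in these
requirements refers to integration.

We show that in rank two they nevertheless force the $L^2$ integral: up to a constant factor,
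Berndtsson's is the only continuous construction that works for $S^mE\otimes\det E$. We also show, in
all ranks, that the first power of $\det E$ is the only one for which such a theorem can hold. The
precise statements are in section 2. There are converses to Berndtsson's theorem in the literature,
e.g.\ \cite{XY26}, but they take the $L^2$ metric as given and draw conclusions about the line bundle.
We know of no earlier result that recovers Berndtsson's construction itself from its positivity.

The proof lets $k$ degenerate to the singular metric defined by a binary form. Over the space of binary
forms Berndtsson's metric turns into the Hodge metric of a hypergeometric variation of Hodge structure,
of the type studied by Deligne and Mostow \cite{DM86}. We show that the limit of any other construction
is dominated by this Hodge metric, and that the Hodge metric is rigid. The plan for the latter step is
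taken from the metric rigidity theorems of Mok and To on locally symmetric spaces \cite{M87,T89}:
integrate by parts against a degenerate curvature form, then polarize. Our base is not locally
symmetric, and we replace the use of symmetry by a division argument. That the curvature of Hodge
bundles can degenerate is well known, see \cite{GG18}; for Riemann surfaces the null directions are
those of the kernel, or isoperiodic, foliation \cite[section 9.6]{Z06}.

\section{Terminology, notation, and the theorems}

We view a hermitian metric as a function, the square of the norm. A function on a vector bundle that
restricts to each fiber as a positive semidefinite hermitian form will be called a hermitian function.
As in \cite{L26}, a metric $h$, smooth or not, is semipositively curved if its dual $h^*$ is
plurisubharmonic on the dual bundle. A function $g\ge0$ on a vector bundle is homogeneous if
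$g(\lambda w)=|\lambda|^2g(w)$ for $\lambda\in\bC$. Such a $g$ is plurisubharmonic if and only if $\log g$ is.

Fix $r\ge2$. Let $\sK$ be the set of homogeneous functions on $\bC^r$ that are smooth, positive, and
strongly plurisubharmonic away from $0$. If $V^*=\bC^r$, then $\bC^r\setminus\{0\}$ is the complement of
the zero section in $O_{\bP V}(-1)$, and the elements of $\sK$ are the duals of the positively curved
metrics on $O_{\bP V}(1)$. Let $P_m=S^mV$ be the space of homogeneous polynomials of degree $m$ on
$\bC^r$, and $\sH_m$ the set of hermitian metrics on $P_m$. Given $t\in\bR$, a {\sl construction of type}
$(m,t)$ is a map $\Psi:\sK\to\sH_m$ such that
\begin{equation}\label{equiv}
\Psi(g\circ A)(s\circ A)=|\det A|^{-2t}\,\Psi(g)(s),\qquad g\in\sK,\ s\in P_m,\ A\in\GL(\bC^r).
\end{equation}
We write $\Psi^*(g)$ for the metric on $P_m^*$ dual to $\Psi(g)$.

Suppose $E\to S$ has rank $r$ and $k$ is a smooth, positively curved metric on $O_{\bP E}(1)$. In a local
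trivialization $k^*$ is a family $g_z\in\sK$, and by \eqref{equiv} the $\Psi(g_z)$ fit together to a metric
$\Psi k$ on $S^mE\otimes(\det E)^t$. If $t$ is not an integer, this metric is defined only locally and up
to factors with pluriharmonic logarithm, which is enough to speak of its curvature. We call $\Psi$
{\sl positive} if $\Psi k$ is semipositively curved for all such $E,k$ over all projective manifolds $S$.
We call $\Psi$ {\sl continuous} if it is continuous in the usual topology of pluripotential theory:
$\Psi(g_j)\to\Psi(g)$ whenever $g_j,g\in\sK$ and $\log g_j\to\log g$ in $L^1_{\rm loc}$.

In this notation Berndtsson's construction is, up to a constant,
\begin{equation}\label{B}
B_m(g)(s)=\int_{\{g<1\}}|s|^2=\frac1{2(m+r)}\int_{\{|w|=1\}}|s|^2g^{-m-r},
\end{equation}
the integrals taken with respect to Euclidean volume and area. It is of type $(m,1)$, it is positive by
\cite[Theorem 1.2]{B09}, and it is continuous by Proposition \ref{cont} below. Our main result is the
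converse.

\begin{thm}\label{main}
Let $r=2$ and $m\ge1$. Every continuous, positive construction of type $(m,1)$ is a constant multiple
of $B_m$.
\end{thm}

The next theorem explains the role of the exponent $t=1$. The nonexistence of positive constructions of
type $(1,0)$ is due to Lempert, who proves it in a more precise form \cite[Theorem 2.1]{L26}.

\begin{thm}\label{crit}
Let $r\ge2$ and $m\ge1$. If $t<1$, there is no positive construction of type $(m,t)$, continuous or not.
If $t>1$, there are continuous, positive constructions of type $(m,t)$ that are not proportional.
\end{thm}

The same question can be asked when the fibers are Riemann surfaces of higher genus, and it is the
complex structure that varies. Here continuity need not be assumed.

\begin{thm}\label{curves}
Let $\gamma\ge3$. Suppose that for every compact Riemann surface $C$ of genus $\gamma$ a hermitian metric
on $H^0(C,K_C)$ is given, compatibly with biholomorphisms. If in every holomorphic family of such surfaces
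the resulting metric on the Hodge bundle is semipositively curved, then the metrics are
$\alpha\mapsto c\,i\int_C\alpha\wedge\bar\alpha$, with $c$ independent of $C$.
\end{thm}

We do not know if Theorem \ref{main} holds for $r\ge3$; the proof uses in an essential way that the
fibers of $\bP E$ are curves. Nor do we know if continuity can be omitted. It enters only in the last
step, and Theorem \ref{variant} records what we can prove without it.

\section{Basic properties of positive constructions}

Below, $c$ and $C$ in estimates denote positive constants that may change from line to line, and $\|s\|$
is the maximum of $|s|$ on the unit ball. We use the regularized maximum of \cite[I.5.18]{D12}. Taking $A$
scalar in \eqref{equiv} gives
\begin{equation}\label{hom}
\Psi^*(\lambda g)=\lambda^{m+rt}\Psi^*(g),\qquad\lambda>0.
\end{equation}

\begin{prop}\label{local}
Let $\Psi$ be a positive construction of type $(m,t)$ and $U\subset\bC^n$ open. Suppose $G$ is
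plurisubharmonic on $U\times\bC^r$, smooth on $U\times(\bC^r\setminus\{0\})$, and $G_z=G(z,\cdot)\in\sK$
for all $z$. Then $\Psi^*(G_z)(\xi)$ is a plurisubharmonic function of $(z,\xi)\in U\times P_m^*$.
\end{prop}

\begin{proof}
The claim is local, so we may assume $U=\{|z|<3\}$ and prove it over $\{|z|<1\}$. Given $\var>0$, let
\[
\varphi=\log G+\var|z|^2,\qquad \varphi'=\log|w|^2+N\log(1+|z|^2)-C.
\]
Choose the integer $N>0$ and $C$ so that $\varphi'<\varphi-1$ when $|z|\le1$ and $\varphi'>\varphi+1$ when
$|z|=2$. The Levi forms of $\varphi,\varphi'$ are semipositive and degenerate only in the radial direction
of $\bC^r$, and the same holds for their regularized maximum. Extend this maximum by $\varphi'$ to
$|z|>2$. The result is $\log k^*$ for a positively curved metric $k$ on $O_{\bP E}(1)$, where
$E=O(N)^{\oplus r}\to\bP^n$. By \eqref{hom}, $e^{\var(m+rt)|z|^2}\Psi^*(G_z)(\xi)$ is therefore
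plurisubharmonic for $|z|<1$. Now let $\var\to0$.
\end{proof}

The idea that positivity implies monotonicity, through the maximum principle, is from \cite{L26}.

\begin{prop}\label{mono}
Let $\Psi$ be a positive construction of type $(m,t)$. If $g_1\le g_2$ are in $\sK$, then
$\Psi^*(g_1)\le\Psi^*(g_2)$. Further, there is a $c>0$ such that for $g\in\sK$, $A\in\GL(\bC^r)$, $s\in P_m$
\begin{equation}\label{ell}
\Psi(g)(s)\ge c\,|\det A|^{2t}\|s\circ A\|^2\qquad\text{whenever}\quad g\circ A\le|\cdot|^2.
\end{equation}
\end{prop}

\begin{proof}
Given $\var>0$, let $\log G_z$, $z\in\bC$, be a regularized maximum of $\log g_1$ and
$\log g_2+\var+C(|z|^2-1)$. If $C$ is large and the regularization fine enough, then $G_0=g_1$, and
$G_z=e^\var g_2$ for $|z|=1$. Proposition \ref{local} and the maximum principle give
$\Psi^*(g_1)\le\Psi^*(e^\var g_2)$, and the first claim follows from \eqref{hom}. If $g\circ A\le|\cdot|^2$,
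this and \eqref{equiv} imply $\Psi(g)(s)\ge|\det A|^{2t}\Psi(|\cdot|^2)(s\circ A)$, whence \eqref{ell}.
\end{proof}

Formula \eqref{B} makes sense, with values in $[0,\infty]$, for any homogeneous plurisubharmonic $g$.

\begin{prop}\label{cont}
If $g_j$ are homogeneous and plurisubharmonic, $g\in\sK$, and $\log g_j\to\log g$ in $L^1_{\rm loc}$, then
$B_m(g_j)\to B_m(g)$.
\end{prop}

\begin{proof}
By \cite[Main Theorem 0.2]{DK01}, if plurisubharmonic functions $\varphi_j$ converge in $L^1_{\rm loc}$ to
a locally bounded plurisubharmonic $\varphi$, then $e^{-\varphi_j}\to e^{-\varphi}$ in $L^1_{\rm loc}$. Hence
$g_j^{-m-r}\to g^{-m-r}$ in $L^1$ on a spherical shell and, by homogeneity, on the unit sphere.
\end{proof}

\begin{proof}[Proof of Theorem \ref{crit}]
Suppose $\Psi$ is positive of type $(m,t)$. For $R\ge1$ and $z\in\bC$ let
\[
G_z(w)=\Big(|w_1^{m+1}-zw_2^{m+1}|^2+\sum_{j\ge2}|w_j|^{2m+2}\Big)^{1/(m+1)}+R^{-2}|w|^2,
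\]
a family to which Proposition \ref{local} applies. The constants below are independent of $R$. Let
$|z|=R^{m+1}$. For each root $\alpha$ of $\alpha^{m+1}=z$ put $Aw=(\alpha w_2+R^{-m}w_1,w_2,\dots,w_r)$. The
binomial formula shows $G_z\circ A\le C|\cdot|^2$, so that by \eqref{hom} and \eqref{ell}
\[
\Psi(G_z)(s)\ge cR^{-2mt}|s(\alpha,1,0,\dots,0)|^2,\qquad s\in P_m.
\]
Define $\xi\in P_m^*$ by
\[
\xi(s)=s(1,0,\dots,0)=\frac1{m+1}\sum_\alpha\alpha^{-m}s(\alpha,1,0,\dots,0).
\]
Then $\Psi^*(G_z)(\xi)\le CR^{2m(t-1)}$. By the maximum principle the same bound holds for $z=0$. But
$G_0\ge c|\cdot|^2$, and so $\Psi^*(G_0)(\xi)\ge c$ by Proposition \ref{mono}. Letting $R\to\infty$ we find
$t\ge1$.

Next, $D_0(g)=B_0(g)(1)$ and $D_1(g)=(\det B_1(g))^{1/(r+1)}$ are continuous, positive constructions of
type $(0,1)$. If $t>1$, then $D_j^{t-1}B_m$ are continuous and positive, of type $(m,t)$. To see that they
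are not proportional, let $g=\big(|\sum w_j^{r+1}|^2+\var|w|^{2r+2}\big)^{1/(r+1)}$. By \eqref{B}, as
$\var\to0$, $D_0(g)$ has a finite limit while $D_1(g)\to\infty$.
\end{proof}

\section{A rigidity property of Hodge metrics}

Let $\overline M$ be a connected projective manifold and $M$ the complement of a divisor. With a section
$\sigma$ that defines the divisor and a smooth metric on its line bundle let $\rho=\log|\sigma|^2$,
normalized so that $\rho\le-2$. Thus $\ddb\rho$ extends from $M$ to a smooth form on $\overline M$.

Consider a smooth projective family of curves $C_x$, $x\in M$, and a flat subbundle $\cV$ of the bundle
with fibers $H^1(C_x,\bC)$. We assume that $\cV$ is the sum of its $(1,0)$ part $F$ and its $(0,1)$ part
$F^\perp$. The hermitian form $Q(\alpha,\beta)=i\int\alpha\wedge\bar\beta$ is parallel for the flat connection
$\nabla$. It is positive on $F$, negative on $F^\perp$, and the two are orthogonal. The restriction
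$h=Q|F$ is the Hodge metric of the holomorphic subbundle $F$. Let $F^\circ\subset\cV^*$ be the annihilator
of $F$. For $s\in F_x$ and $a\in F^\circ_x$ put
\[
s\cdot a=a(\nabla s)\in T^*_xM,
\]
computed with any extension of $s$ to a holomorphic section of $F$. We call $\cV$ {\sl multiplicative} if
$n=\rk F\ge2$, $q=\rk F^\circ\ge1$, and for each $x$ there are a connected complex manifold $Y$ and linear
embeddings of $F_x$ and $F^\circ_x$ in $\cO(Y)$ such that
\[
\sum s_j\cdot a_j=0\ \text{ in }T_x^*M\qquad\text{if and only if}\qquad\sum s_ja_j=0\ \text{ in }\cO(Y).
\]

\begin{thm}\label{rigid}
Suppose $\cV$ is multiplicative, and $F$ extends to a holomorphic vector bundle $\overline F\to\overline M$
in such a way that $h^*$ is dominated by a smooth metric on $\overline F{}^*$. If $H$ is a plurisubharmonic
hermitian function on $F^*$ and $H\le C|\rho|^Ch^*$ with some $C$, then $H$ is a constant multiple of $h^*$.
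\end{thm}

We begin with two lemmas, both under the assumptions of the theorem. Note that $a\mapsto s\cdot a$ is
injective if $s\ne0$. Dually,
\begin{equation}\label{onto}
T_xM\ni\tau\mapsto\nabla_\tau s\in\cV_x/F_x\quad\text{is surjective if }s\in F_x\setminus\{0\}.
\end{equation}
We denote the kernel of this map by $N(s)$. It is the annihilator of $s\cdot F_x^\circ$, and has
codimension $q$.

\begin{lem}\label{alg}
(a) If $L:F_x\to T^*_xM$ is linear and $L(s)\in s\cdot F^\circ_x$ for all $s$, then there is an
$a\in F^\circ_x$ such that $L(s)=s\cdot a$ for all $s$.

(b) If $a_1,\dots,a_q$ is a basis of $F_x^\circ$, $\beta_j\in T_x^*M$, and $\sum\beta_j\wedge(s\cdot a_j)=0$
for all $s\in F_x$, then all $\beta_j=0$.

(c) $\dim M>q$.
\end{lem}

\begin{proof}
We regard linear combinations of products $s\cdot a$ as functions on $Y$. For (a), fix $s_0\ne0$. Upon
subtracting a multiplication from $L$ we can assume $L(s_0)=0$. If $s_0(y)\neq0$ and $s\in F_x$, then
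$s'=s-s(y)s_0/s_0(y)$ vanishes at $y$, hence so does $L(s)=L(s')$. Such $y$ are dense, and so $L=0$.

Since $n\ge2$, at every $y\in Y$ some nonzero $s\in F_x$ vanishes. Therefore
$\bigcap_{s\ne0}s\cdot F^\circ_x=0$. This implies (c), as each $s\cdot F_x^\circ$ has dimension $q\ge1$. It
also implies (b), because by Cartan's lemma $\beta_j\in s\cdot F^\circ_x$ for all $s\ne0$.
\end{proof}

Over a small ball in $M$ choose a flat trivialization $\cV=\bC^n\oplus\bC^q$ in which $Q=|u|^2-|v|^2$. Here
$u,v$ are columns, and on matrices $*$ will denote conjugate transpose. Then $F_x$ consists of the vectors
$s=(u,Z(x)u)$, with $Z$ a holomorphic $q\times n$ matrix, and $h(s)=u^*Wu$, where $W=I-Z^*Z$. Elements of
$F_x^\circ$ have the form $(u,v)\mapsto a(v-Z(x)u)$ with a row $a$, and $s\cdot a=a\,dZ\,u$. Elements of
$F^*_x$ are rows $\xi$, and
\[
h^*(\xi)=\xi W^{-1}\xi^*,\qquad H(\xi)=\xi G\xi^*
\]
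with a hermitian matrix function $G$. The entries of $G$ are linear combinations of locally bounded
plurisubharmonic functions, so their first derivatives are in $L^2_{\rm loc}$. The linear form $Q(\cdot,s)|F_x$
is the row $u^*W$, whence
\begin{equation}\label{Gamma}
H\big(Q(\cdot,s)|F_x\big)=u^*\Gamma(x)u,\qquad\text{where}\quad\Gamma=WGW.
\end{equation}

\begin{lem}\label{null}
For almost every $x$, all nonzero $s=(u,Z(x)u)$, and all $\tau\in N(s)$ we have $u^*(\partial_\tau\Gamma)u=0$.
\end{lem}

\begin{proof}
Let $X$ and $\overline X$ be the bundles of lines in $F^*$ and $\overline F{}^*$, and $\nu=\dim X$. The form
$\ddb\log h^*$ descends to a closed form $\omega$ on $X$. We first find its kernel. Given $x$ and
$s\in F_x\setminus\{0\}$, view $s$ as a flat section of $\cV$. Then
\[
y\mapsto\xi(y)=Q(\cdot,s)|F_y=u^*\big(I-Z(x)^*Z(y)\big)
\]
is a holomorphic section of $F^*$. Let $\tilde\tau$ be its tangent vector above $\tau\in T_xM$. If the
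trivialization is chosen so that $Z(x)=0$, this section is constant, and
$h^*=|\xi|^2+|Z(y)\xi^*|^2+O(|y-x|^4)$. So at the point $[\xi(x)]$ the form $\omega$ is the sum of the
Fubini--Study form of the fiber and of the form $|(\partial_\tau Z)u|^2/|u|^2$ on the base. We conclude that
$\omega\ge0$, that its kernel consists of the images of the $\tilde\tau$ with $\tau\in N(s)$, and that
$\partial h^*(\tilde\tau)=0$. In particular $\omega$ has constant rank $\kappa=n-1+q$, and $\kappa<\nu$ by
Lemma \ref{alg}(c).

With a K\"ahler form $\eta$ on $\overline X$ let
\[
T=\omega^\kappa\wedge\eta^{\nu-\kappa-1}.
\]
This is a smooth, closed, positive form on $X$, and $\omega\wedge T=0$. It has finite mass. Indeed, let
$\varphi$ be the logarithm of the ratio of $h^*$ and a smooth metric on $\overline F{}^*$. After scaling
$\eta$ we have $\omega\le\eta+\ddb\varphi$ on $X$. Being bounded above, $\varphi$ extends to an
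$\eta$-plurisubharmonic function on $\overline X$. The functions $\varphi_j=\max(\varphi,-j)$ are bounded and
agree with $\varphi$ on open sets that exhaust $X$. Using the products of Bedford and Taylor
\cite[III.3]{D12},
\[
\int_X\eta\wedge T\le\sup_j\int_{\overline X}(\eta+\ddb\varphi_j)^\kappa\wedge\eta^{\nu-\kappa}
=\int_{\overline X}\eta^\nu<\infty.
\]

Now consider $\psi=\log(1+H/h^*)$ on $X$. It satisfies $0\le\psi\le C\log|\rho|$ and, since $H+h^*$ is
plurisubharmonic, $\omega+\ddb\psi\ge0$. Hence $\ddb\psi\wedge T\ge0$, and
\begin{equation}\label{sq}
\ddb(\psi^2)\wedge T\ge2i\partial\psi\wedge\bar\partial\psi\wedge T
\end{equation}
in the sense of currents, as one sees by regularizing $\psi$ locally. Take a smooth, convex, increasing
function $\chi$ on $\bR$ that vanishes on $(-\infty,-2]$ and has $\chi(0)=1$. For large $R$ the function
$\chi_R=\chi(\rho/R)$ is supported in the compact set $\{|\rho|\le2R\}\subset X$, and $\ddb\chi_R\ge-C\eta/R$.
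Thus $(\ddb\chi_R+C\eta/R)\wedge T$ is a positive measure. By Stokes' theorem its mass is
$(C/R)\int_X\eta\wedge T$. Therefore \eqref{sq} gives
\[
2\int_X\chi_R\,i\partial\psi\wedge\bar\partial\psi\wedge T\le\int_X\psi^2\,\ddb\chi_R\wedge T
\le\frac{C\log^2R}R.
\]
As $R\to\infty$, $\chi_R$ increases to $1$, and it follows that $i\partial\psi\wedge\bar\partial\psi\wedge T=0$
almost everywhere. If we diagonalize $\omega$ with respect to $\eta$, we see that this means $\partial\psi=0$
on the kernel of $\omega$.

So for almost every $(x,s)$ and all $\tau\in N(s)$, in any of our trivializations,
\[
0=\partial H(\tilde\tau)=u^*\big((\partial_\tau W)GW+W(\partial_\tau G)W\big)u.
\]
The right hand side equals $u^*(\partial_\tau\Gamma)u$, because $(\partial_\tau W)u=-Z^*(\partial_\tau Z)u=0$.
Finally, $N(s)$ depends continuously on $s\ne0$, and for fixed $x$ we can pass from almost every $s$ to
every $s$.
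\end{proof}

\begin{proof}[Proof of Theorem \ref{rigid}]
Fix $x$ as in Lemma \ref{null}. The spaces $N(s)$ form a holomorphic vector bundle over $\{u\ne0\}$. If
$\tau(u)$ is a local holomorphic section of it, then $f(u)=(\partial_{\tau(u)}\Gamma)u$ is holomorphic and
$u^*f(u)=0$. Differentiation with respect to $\bar u$ gives $f=0$. Thus each component of $(\partial\Gamma)u$
annihilates $N(s)$, i.e., lies in $s\cdot F^\circ_x$. By Lemma \ref{alg}(a) there is an $n\times q$ matrix
$K(x)$ such that
\[
\partial\Gamma=K\,dZ.
\]
The map $K\mapsto K\,dZ$ is injective and depends smoothly on $x$, so $K\in L^2_{\rm loc}$. Applying
$\partial$ we obtain $\partial K\wedge dZ=0$ as distributions. By Lemma \ref{alg}(b), wedging with $dZ$ is an
injective bundle map on matrices of $(1,0)$ forms. It has a smooth left inverse, and so $\partial K=0$. Then
also $\partial(\Gamma-KZ)=0$. Hence $K$ and $\Gamma-KZ$ agree almost everywhere with antiholomorphic functions.
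This means that almost everywhere
\[
\Gamma=\Lambda^*J,\qquad\text{where}\quad J=\begin{pmatrix}I\\ Z\end{pmatrix}
\]
and $\Lambda$ is a holomorphic $(n+q)\times n$ matrix.

Since $\Gamma$ is hermitian, $\Lambda(y)^*J(x)=J(y)^*\Lambda(x)$ when $x=y$. Both sides are holomorphic in $x$
and antiholomorphic in $y$, so they agree for all $x,y$ in our ball. By \eqref{onto} the vectors $J(x)u$
span $\bC^{n+q}$ as $x,u$ vary. Define a hermitian form $Q'$ on $\bC^{n+q}$ by
\[
Q'\big(J(x)u,J(y)v\big)=v^*\Lambda(y)^*J(x)u=v^*J(y)^*\Lambda(x)u.
\]
It is well defined: the middle expression respects linear relations among the first arguments, and the
last expression those among the second. By \eqref{Gamma}
\begin{equation}\label{Q'}
H\big(Q(\cdot,s)|F_x\big)=Q'(s,s),\qquad s\in F_x,
\end{equation}
for almost every $x$. This holds in fact for every $x$, because a plurisubharmonic function that agrees
with a continuous function almost everywhere agrees with it everywhere. Polarizing as before we see that
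\eqref{Q'} determines $Q'$. Therefore the local forms $Q'$ define a parallel hermitian form on all of $\cV$.

Write $Q'=Q(\Phi\,\cdot,\cdot)$ with a parallel endomorphism $\Phi$, and let $\Phi_0$ be the block diagonal
part of $\Phi$ with respect to $F\oplus F^\perp$. According to the theorem of the fixed part, over a
quasiprojective manifold the Hodge components of a global flat section of a polarized variation of Hodge
structure are flat \cite[Theorem 7.22]{S73}. We apply it to $\Phi$, extended by zero on the orthogonal
complement of $\cV$ in $H^1(C_x,\bC)$, and obtain that $\Phi_0$ is parallel.

The restriction $\Phi_0|F_x$ is self adjoint for $h$. Suppose $\Phi_0s=\lambda s$ with $0\ne s\in F_x$, and
extend $s$ to a holomorphic section of $F$. Then $\Phi_0s-\lambda s$ is a section of $F$ that vanishes at $x$,
and so $(\Phi_0-\lambda)\nabla_\tau s\in F_x$ for all $\tau$. By \eqref{onto}, $\Phi_0$ acts as $\lambda$ on
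$\cV_x/F_x\neq0$. Hence all eigenvalues of $\Phi_0|F_x$ coincide, and $\Phi_0=\lambda$ on $\cV_x$. Being
parallel, $\Phi_0=\lambda$ everywhere. Thus $Q'=\lambda Q$ on $F$, and $H=\lambda h^*$ by \eqref{Q'}.
\end{proof}

\section{A variant of Theorem \ref{main}}

In this section $r=2$, $m\ge1$, and $\Psi$ is a positive construction of type $(m,1)$, not assumed to be
continuous. Fix an integer $d\ge m+4$ prime to $m+2$, and let $\mu=(m+2)/d<1$. For $p\in P_d$ and $\var>0$ put
\[
g_{p,\var}(w)=\big(|p(w)|^2+\var|w|^{2d}\big)^{1/d}.
\]
Then $g_{p,\var}\in\sK$. By Propositions \ref{local} and \ref{mono}, $\Psi^*(g_{p,\var})(\xi)$ is
plurisubharmonic in $(p,\xi)$ and decreases as $\var$ decreases. Therefore
\[
H_p(\xi)=\lim_{\var\to0}\Psi^*(g_{p,\var})(\xi)
\]
is a plurisubharmonic hermitian function on $P_d\times P_m^*$. Let $M\subset P_d$ consist of the forms
without multiple factors. For $p\in M$ the substitution $w=\lambda(z,1)$ gives
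\begin{equation}\label{b}
b_p(s):=B_m(|p|^{2/d})(s)=\frac\pi{m+2}\int_\bC|s(z,1)|^2|p(z,1)|^{-2\mu}<\infty.
\end{equation}

\begin{thm}\label{variant}
There is a number $c_d\ge0$ such that $H_p=c_d\,b_p^*$ for all $p\in M$.
\end{thm}

To apply Theorem \ref{rigid} we have to bound $H_p$ by $b_p^*$, even as the roots of $p$ cluster. The
following lemma says that a definite portion of the integral of $|s|^2$ over $\{|p|<1\}$ always comes from
a single inscribed ellipsoid.

\begin{lem}\label{one}
There is a $C=C(d,m)$ such that for every $p\in M$ and $s\in P_m$ there is an $A\in\GL(\bC^2)$ with
\[
|p\circ A|^{2/d}\le|\cdot|^2/2\qquad\text{and}\qquad b_p(s)\le C|\det A|^2\|s\circ A\|^2.
\]
\end{lem}

\begin{proof}
We can assume $s\ne0$. The statement is unaffected by unitary changes of coordinates and by multiplying
$p,s$ by constants. So we can also assume
\[
p=\prod_{i=1}^d(w_1-a_iw_2),\qquad s=\prod_{i=d+1}^{d+m}(w_1-a_iw_2).
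\]
For $1\le i,j\le d+m$ and $\tau>0$ let $l_{ij}(\tau)=\max(\tau,|a_i-a_j|)$ and
\[
f_j(\tau)=\tau\prod_{i\le d}l_{ij}(\tau)^{-\mu}\prod_{i>d}l_{ij}(\tau).
\]
If $a_j$ is nearest to $z$ among all the $a_i$, and $\tau=|z-a_j|$, then
$l_{ij}(\tau)/2\le|z-a_i|\le2l_{ij}(\tau)$. Hence by \eqref{b}
\[
b_p(s)\le C\sum_j\int_0^\infty f_j(\tau)^2\,\frac{d\tau}\tau.
\]
As a function of $\log\tau$, $\log f_j$ is piecewise linear with at most $d+m$ pieces. Its slopes have the
form $1+k-l\mu$, with integers $0\le k\le m$ and $l$. The first slope is at least $1-\mu>0$ and the last is
$-1$, so $f_j$ attains its maximum. No slope vanishes, for $d(1+k)$ is not divisible by $m+2$. So all
slopes have absolute value $\ge1/d$, and the integral over each piece is at most $(d/2)\max f_j^2$. It
follows that $b_p(s)\le Cf_j(\tau)^2$ for some $j$ and $\tau$.

With these $j,\tau$ let
\[
Aw=\delta(\tau w_1+a_jw_2,\,w_2),\qquad\delta=\frac12\prod_{i\le d}l_{ij}(\tau)^{-1/d}.
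\]
The pullback of $w_1-a_iw_2$ by $A$ is $\delta\big(\tau w_1+(a_j-a_i)w_2\big)$, whose norm is between
$\delta l_{ij}(\tau)$ and $\sqrt2\,\delta l_{ij}(\tau)$. The upper bound gives $|p\circ A|^{2/d}\le|\cdot|^2/2$.
By compactness, the norm of a product of $m$ linear forms is at least a constant times the product of
their norms. So the lower bound gives
\[
|\det A|\,\|s\circ A\|\ge c\,\tau\delta^{m+2}\prod_{i>d}l_{ij}(\tau)=c\,2^{-m-2}f_j(\tau).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{variant}]
Let $p\in M$, $s\neq0$, and let $A$ be as in Lemma \ref{one}. If $\var$ is small, then
$g_{p,\var}\circ A\le|\cdot|^2$, and \eqref{ell} implies $\Psi(g_{p,\var})(s)>c\,b_p(s)$, with $c$ independent
of $p,s$. The left hand side increases as $\var$ decreases, so by compactness one $\var=\var(p)$ will do for
all $s\ne0$. Passing to duals,
\begin{equation}\label{dom}
H_p\le Cb_p^*,\qquad p\in M.
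\end{equation}

It remains to identify $b$ as a Hodge metric to which Theorem \ref{rigid} applies. Our $M$ is the
complement of a divisor in the projective closure $\overline M=\bP^{d+1}$ of $P_d$. For $p\in M$ the plane
curve $C_p=\{y^d=p(w)\}\subset\bP^2$ is smooth. Let $\cV_p\subset H^1(C_p,\bC)$ be the subspace on which
pullback by $y\mapsto\zeta y$, $\zeta=e^{2\pi i/d}$, acts as $\zeta^{-m-2}$.

We use Griffiths' description of the cohomology of a hypersurface, see \cite[Chapter 6]{V03}. Consider the
graded rings
\[
\mathcal J=\bC[w]\Big/\Big(\frac{\partial p}{\partial w_1},\frac{\partial p}{\partial w_2}\Big),\qquad
\mathcal R=\mathcal J[y]/(y^{d-1}).
\]
Residues identify $H^{1,0}(C_p)$ with $\mathcal R_{d-3}$ and $H^1(C_p,\bC)/H^{1,0}(C_p)$ with
$\mathcal R_{2d-3}$. Under both identifications $y\mapsto\zeta y$ acts on $\mathcal Jy^j$ as $\zeta^{j+1}$. The
map between the two spaces that $\nabla_{\dot p}$ induces, $\dot p\in P_d=T_pM$, is a nonzero constant times
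multiplication by $\dot p$. Further, by Macaulay's theorem $\mathcal J_{2d-4}$ is one dimensional and the
products $\mathcal J_k\times\mathcal J_{2d-4-k}\to\mathcal J_{2d-4}$ are perfect pairings. Note that
$\mathcal J_k=P_k$ for $k\le d-2$.

Our $\cV$ corresponds to $j=d-3-m$. Thus
\[
F_p=P_m,\qquad\cV_p/F_p=\mathcal J_{d+m},\qquad F_p^\circ=P_{d-4-m},
\]
and up to a constant $(s\cdot a)(\dot p)$ is the class of $sa\dot p$ in $\mathcal J_{2d-4}$. By Macaulay's
theorem again, $\sum s_j\cdot a_j=0$ if and only if $\sum s_ja_j=0$ in $\mathcal J_{d-4}=P_{d-4}$. Hence $\cV$
is multiplicative, with $Y=\bC^2$.

In the chart $w=(z,1)$ the differential that corresponds to $s\in P_m$ is a constant times
$s(z,1)y^{-m-2}dz$. This gives a holomorphic trivialization $F=M\times P_m$, and by \eqref{b} the Hodge metric
is a constant multiple of $b$. Finally, \eqref{B} implies $b_p(s)\ge c\|p\|^{-2\mu}\|s\|^2$. As $\mu<1$, we have
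$b_p^*(\xi)\le C(1+\|p\|^2)|\xi|^2$, which means that $b^*$ is dominated by a smooth metric on the dual of
$\overline F=O_{\bP^{d+1}}(1)\otimes P_m$. In view of \eqref{dom}, Theorem \ref{rigid} applies and proves the
claim.
\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{curves}}

\begin{proof}[Proof of Theorem \ref{main}]
Let $g\in\sK$. For $a\in\bP^1$ let $\ell_a$ be a linear form of norm $1$ that vanishes on the line $a$. By the
Riesz representation on $\bP^1$ there are a number $\lambda>0$ and a smooth probability measure $\vartheta$
such that
\[
\log g=\log\lambda^2+\int_{\bP^1}\log|\ell_a|^2\,d\vartheta(a).
\]
Let $d\to\infty$ through integers prime to $m+2$. For each $d$ choose $d$ distinct points $a_1,\dots,a_d$ so
that their normalized counting measures converge weakly to $\vartheta$, and put $p_d=\lambda^d\prod\ell_{a_j}$.
Since $a\mapsto\log|\ell_a|$ is a continuous map into $L^1_{\rm loc}$, we have $\log|p_d|^{2/d}\to\log g$ in
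$L^1_{\rm loc}$. By Proposition \ref{cont}, $b_{p_d}^*\to B_m^*(g)$.

If $\var_d\to0$ fast enough, then $g_d=g_{p_d,\var_d}\in\sK$ also satisfy $\log g_d\to\log g$ in
$L^1_{\rm loc}$, and $\Psi^*(g_d)-H_{p_d}\to0$. The continuity of $\Psi$ and Theorem \ref{variant} now give
\[
\Psi^*(g)=\lim\Psi^*(g_d)=\lim H_{p_d}=\lim c_d\,b^*_{p_d}.
\]
Hence $c_d$ tends to some $c>0$, and $\Psi^*(g)=cB_m^*(g)$. The numbers $c_d$ do not depend on $g$, so neither
does $c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{curves}]
Let $M$ be a component of the moduli space of curves of genus $\gamma$ with level $3$ structure. It is a
quasiprojective manifold with a universal family $C_x$, in which every curve of genus $\gamma$ occurs. Take
$\cV_x=H^1(C_x,\bC)$. Both $F_x$ and $F^\circ_x$ are identified with $H^0(C_x,K_{C_x})$, and up to a constant
$s\cdot a$ is the product in $H^0(C_x,K_{C_x}^2)=T^*_xM$. So $\cV$ is multiplicative. The duals of the given
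metrics define a plurisubharmonic hermitian function $H$ on $F^*$. We have to check the two bounds in
Theorem \ref{rigid}.

We use the following standard compactifications, see \cite[2.24]{dJ96} and \cite[V.2]{FC90}. There is a
projective manifold $\overline M$ in which $M$ is the complement of a divisor, and over which the family
extends to a family of stable curves. The direct image $\overline F$ of the relative dualizing sheaf extends
$F$. There is also a normal projective variety $M'\supset M$, the Satake compactification, and a morphism
$\overline M\to M'$ that is the identity on $M$, such that a positive power of $\det\overline F$ is pulled back
from a line bundle on $M'$. As $\gamma\ge3$, the codimension of $M'\setminus M$ is at least $2$.

If $h_0$ is a smooth metric on $\overline F$, then
\begin{equation}\label{log}
c\,h_0\le h\le C|\rho|h_0.
\end{equation}
The lower bound follows by integrating only away from the nodes. For the upper bound, near a node the
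family has an equation $z_1z_2=f(x)$, with $f$ holomorphic and zero free on $M$. There a local section of
$\overline F$ is a bounded multiple of $dz_1/z_1$, and contributes $O(1+|\log|f||)=O(|\rho|)$ to the integral.

The metric $H+h^*$ is plurisubharmonic. Hence so is the metric $\det(H+h^*)$ on $\det F^*$: this is clear for
smooth metrics, and follows in general by convolution in a local trivialization. On a normal space
plurisubharmonic functions are locally bounded above near analytic sets of codimension $\ge2$ \cite{GR56}.
Applying this on $M'$ we obtain $\det(H+h^*)\le C\det h_0^*$, and then by \eqref{log}
\[
\det(H+h^*)\le C|\rho|^\gamma\det h^*.
\]
All eigenvalues of $H+h^*$ relative to $h^*$ are $\ge1$, so each is $\le C|\rho|^\gamma$. By
Theorem \ref{rigid}, $H$ is a constant multiple of $h^*$, as claimed.
\end{proof}

\begin{thebibliography}{DM86}

\bibitem[B09]{B09} B. Berndtsson, {\sl Curvature of vector bundles associated to holomorphic fibrations},
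Ann. of Math. 169 (2009), 531--560.

\bibitem[DM86]{DM86} P. Deligne, G. D. Mostow, {\sl Monodromy of hypergeometric functions and non-lattice
integral monodromy}, Publ. Math. IH\'ES 63 (1986), 5--89.

\bibitem[D12]{D12} J.-P. Demailly, {\sl Complex analytic and differential geometry}, online book, 2012.

\bibitem[DK01]{DK01} J.-P. Demailly, J. Koll\'ar, {\sl Semi-continuity of complex singularity exponents and
K\"ahler--Einstein metrics on Fano orbifolds}, Ann. Sci. \'Ecole Norm. Sup. 34 (2001), 525--556.

\bibitem[DX26]{DX26} Y.-H. Du, S.-Y. Xie, {\sl Ample vector bundles without Griffiths-semipositive metrics},
arXiv:2609.26504.

\bibitem[FC90]{FC90} G. Faltings, C.-L. Chai, {\sl Degeneration of abelian varieties}, Springer, 1990.

\bibitem[GR56]{GR56} H. Grauert, R. Remmert, {\sl Plurisubharmonische Funktionen in komplexen R\"aumen},
Math. Z. 65 (1956), 175--194.

\bibitem[GG18]{GG18} M. Green, P. Griffiths, {\sl Positivity of vector bundles and Hodge theory},
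arXiv:1803.07405.

\bibitem[G69]{G69} P. Griffiths, {\sl Hermitian differential geometry, Chern classes, and positive vector
bundles}, in: Global Analysis, Univ. Tokyo Press, 1969, 185--251.

\bibitem[dJ96]{dJ96} A. J. de Jong, {\sl Smoothness, semi-stability and alterations}, Publ. Math. IH\'ES 83
(1996), 51--93.

\bibitem[L26]{L26} L. Lempert, {\sl On a construction of hermitian metrics on holomorphic vector bundles},
arXiv preprint, September 2026.

\bibitem[LW26]{LW26} K. Liu, X. Wan, {\sl Stable ample vector bundles without semipositive Kobayashi
curvature}, arXiv:2609.37309.

\bibitem[M87]{M87} N. Mok, {\sl Uniqueness theorems of Hermitian metrics of seminegative curvature on
quotients of bounded symmetric domains}, Ann. of Math. 125 (1987), 105--152.

\bibitem[MT07]{MT07} C. Mourougane, S. Takayama, {\sl Hodge metrics and positivity of direct images},
J. Reine Angew. Math. 606 (2007), 167--178.

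\bibitem[O26]{O26} OpenAI, {\sl Ample rank-two bundles on the quadric surface without Griffiths-positive
metrics}, preprint, September 2026.

\bibitem[S73]{S73} W. Schmid, {\sl Variation of Hodge structure: the singularities of the period mapping},
Invent. Math. 22 (1973), 211--319.

\bibitem[T89]{T89} W.-K. To, {\sl Hermitian metrics of semi-negative curvature on quotients of bounded
symmetric domains}, Invent. Math. 95 (1989), 559--578.

\bibitem[V03]{V03} C. Voisin, {\sl Hodge theory and complex algebraic geometry II}, Cambridge Univ. Press,
2003.

\bibitem[XY26]{XY26} W. Xu, H. Yang, {\sl A converse of Berndtsson's theorem on the positivity of direct
images}, arXiv:2601.12825.

\bibitem[Z06]{Z06} A. Zorich, {\sl Flat surfaces}, arXiv:math/0609392.

\end{thebibliography}
\end{document}
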